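\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cSBP}{\mathcal{SBP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\symdif}{\mathbin{\Delta}}
\renewcommand{\le}{\leqslant}

\title{Ellis groups and the strong Baire property:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

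\begin{abstract}
Let $G$ be a precompact topological group and let $\cA$ be a left-invariant
Boolean algebra of subsets of $G$ with nowhere dense boundary. Malinowski
computed the Ellis group of the Stone space $S(\cA)$ in three theorems, for
groups with the profinite topology, for compact groups and for precompact
groups. We give one short proof of all three. The flow $S(\cA)$ maps onto a
coset space of a compact group, and any ultrafilter containing the dense open
subsets of $G$ collapses each fibre of this map to a point. Hence the Ellis
group is the compact group divided by the kernel of its action on the cosets.
\end{abstract}

\section{Introduction}

Ellis groups entered model theory through the work of Newelski
\cite{New09, New12}, as a substitute for the group of generic types of a stable
group. The flows in question are Stone spaces $S(\cA)$, where $\cA$ is a
left-invariant algebra of subsets of a group $G$. Their Ellis groups are
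usually hard to compute.

In his thesis \cite{Mal23} Malinowski found a large class of algebras for which
there is an explicit answer. A set has the \emph{strong Baire property} (SBP)
if its boundary is nowhere dense. He described the Ellis group of $S(\cA)$ for
every algebra $\cA$ of such sets when $G$ carries the profinite topology, is
compact, or is precompact \cite[Theorems 4.6, 4.18, 4.29]{Mal23}. This
description is the result we reprove.

The original proofs first replace the enveloping semigroup by a semigroup of
ultrafilters on a larger algebra $\cA^d$, the $d$-closure of $\cA$. One shows
that $\cA^d$ still consists of sets with SBP and that the generic ultrafilters
form the unique minimal ideal. In the compact and precompact cases a map from
this ideal to a group is constructed by means of separation lemmas, and is
checked to be a surjective homomorphism whose kernel consists of idempotents.
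The profinite case has its own proof, based on an extremal choice of a Boolean
term.

We work with the flow $S(\cA)$ itself and derive everything from the identity
\[
\varrho(d_q A) = \varrho(A)\, b^{-1}.
\]
Here $d_q A = \{ g : g^{-1}A \in q \}$, the operation $\varrho$ replaces a set
by the corresponding regular open subset of a compact group $H$, and $b \in H$
is a cluster point of $q$. Let $P$ be the group of common right periods of the
sets $\varrho(A)$. Read in one direction, the identity says that $q$ determines
the coset $bP$, which gives a factor map $S(\cA) \to H/P$. Read in the other,
it says that $bP$ determines $d_q A$ up to a nowhere dense set, which lets us
collapse the fibres of that map. The Ellis group can then be read off.

The ingredients have the following origins. The operation $d_q$ is due to
Newelski. For compact $G$ the identity appears in the proof of
\cite[Lemma 4.16]{Mal23}, where Malinowski and Newelski use it to show that SBP
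passes to the $d$-closure. Our point is that it suffices for the whole theorem.
The factor map is a version of the torus parametrization of model sets. In
particular, Keller and Richard \cite{KR19} obtain the maximal equicontinuous
factor for a window with nowhere dense boundary, in the abelian second
countable setting, by dividing out periods. Our last step adapts a known
principle for minimal flows: if proximality coincides with the equicontinuous
structure relation, the Ellis group is the enveloping group of the maximal
equicontinuous factor; see \cite{ABKL15, Kel24}. Nowhere dense boundaries in a
compact group are also central to the computation of Ellis groups of definably
amenable NIP groups by Chernikov and Simon \cite{CS18}. None of these results
is assumed below. Beyond basic topology we use only the theorem of Ellis that
defines the Ellis group (Fact~\ref{fact:ellis}).

The contribution of this note is:
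\begin{itemize}[label=--]
\item A single computation of the Ellis group that needs no $d$-closure,
product of ultrafilters, generic types or separation lemmas, and expresses the
answer in terms of $\cA$ alone; see Theorem~\ref{thm:main}.
\item A derivation from it of the three theorems of \cite{Mal23} in their
original form; see Corollaries~\ref{cor:pf}, \ref{cor:comp} and \ref{cor:pre}.
\end{itemize}

Section 2 fixes the notation, Section 3 proves the theorem and Section 4
translates it into the three original statements. An independent appendix
records a direct proof of the characterization of strongly generic sets from
the other part of the thesis.

\section{Preliminaries}

\subsection{Topological dynamics}

By a \emph{$G$-flow} we mean an action of a group $G$ by homeomorphisms $\pi_g$
of a compact Hausdorff space $X$. No continuity in $g$ is required. The
\emph{enveloping semigroup} $E(X)$ is the closure of $\{ \pi_g : g \in G \}$ in
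the compact space $X^X$, with composition as the operation.

\begin{fact}[Ellis \cite{Ell69}] \label{fact:ellis}
Every non-empty left ideal of $E(X)$ contains a minimal left ideal, and every
minimal left ideal $I$ contains an idempotent $u$. The set $uI$ is a group with
identity $u$, and up to isomorphism it depends on neither $I$ nor $u$.
\end{fact}

The group $uI$ is called the \emph{Ellis group} of $X$.

\subsection{Boolean algebras and Stone spaces}

A \emph{$G$-algebra} is a Boolean algebra $\cA$ of subsets of $G$ invariant
under left translation, and $\le$ denotes inclusion of $G$-algebras. The Stone
space $S(\cA)$ consists of the ultrafilters of $\cA$, and its clopen subsets
are the sets $[A] = \{ q : A \in q \}$, $A \in \cA$. It is a $G$-flow under
$gq = \{ gA : A \in q \}$. We write $\hat{g} = \{ A \in \cA : g \in A \}$ and
\[
d_q A = \{ g \in G : g^{-1} A \in q \} = \{ g \in G : A \in gq \}.
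\]

\subsection{Regular open sets}

For subsets $A, B$ of a topological space $Y$, write $A \approx B$ if
$A \symdif B$ is nowhere dense, that is, if $A$ and $B$ agree on a dense open
set. A set $A$ has SBP if and only if $\intr A \cup \intr (Y \setminus A)$ is
dense, if and only if $A \approx V$ for some open $V$. These sets form a
Boolean algebra $\cSBP(Y)$. A set $U$ is \emph{regular open} if
$U = \intr \cl U$. For open $V$, the set $\intr \cl V$ is regular open and
$V \approx \intr \cl V$.

Until the end of Section 4 we work in the following setting.
\begin{quote}
$H$ is a compact topological group, not necessarily Hausdorff,
$\iota : G \to H$ is a homomorphism with dense image, and the open subsets of
$G$ are the preimages of the open subsets of $H$.
\end{quote}
A dense open subset of $H$ meets every non-empty open set in a point of
$\iota[G]$, so its preimage is dense and open. Therefore taking preimages under
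$\iota$ preserves $\approx$.

\begin{fact} \label{fact:rho}
For $A \in \cSBP(G)$ there is a unique regular open set
$\varrho(A) \subseteq H$ such that $A \approx \iota^{-1}[\varrho(A)]$. Namely,
$\varrho(A) = \intr \cl V$ for any open $V \subseteq H$ with
$A \approx \iota^{-1}[V]$.
\end{fact}

\begin{proof}
Such a set $V$ exists, and $A \approx \iota^{-1}[\intr \cl V]$ by the remarks
above. If $U, U'$ are regular open and $U \not\subseteq U'$, then the open set
$U \setminus \cl U'$ is non-empty. So is its preimage, hence
$\iota^{-1}[U] \not\approx \iota^{-1}[U']$.
\end{proof}

Uniqueness gives, for $A, B \in \cSBP(G)$ and $g, g' \in G$,
\begin{equation} \label{eq:rho}
\begin{gathered}
\varrho(A \cap B) = \varrho(A) \cap \varrho(B), \qquad
\varrho(G \setminus A) = H \setminus \cl \varrho(A), \\
\varrho(gAg') = \iota(g) \varrho(A) \iota(g').
\end{gathered}
\end{equation}
The \emph{group of periods} of $\cA \le \cSBP(G)$ is
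\[
\Per(\cA) = \{ h \in H : \varrho(A) h = \varrho(A) \text{ for all } A \in \cA \}.
\]
It is closed in $H$. Indeed, for the closed set $Z = H \setminus \varrho(A)$
each of the conditions $Zh \subseteq Z$ and $Zh^{-1} \subseteq Z$ defines a
closed set of $h$. Hence the space of left cosets $H / \Per(\cA)$ is compact
Hausdorff, and $H$ acts on it continuously.

\section{The Ellis group}

Fix $\cA \le \cSBP(G)$ and put
\[
X = S(\cA), \qquad P = \Per(\cA), \qquad N = \bigcap_{h \in H} h P h^{-1}.
\]
The closed normal subgroup $N$ is the kernel of the action of $H$ on $H/P$.

\begin{theorem} \label{thm:main}
The Ellis group of $S(\cA)$ is isomorphic to $H/N$.
\end{theorem}

For $q \in X$ consider the set of cluster points
\[
L(q) = \bigcap_{A \in q} \cl \iota[A] \subseteq H.
\]
It is a directed intersection of non-empty closed sets, so it is non-empty by
compactness. We start with the identity announced in the introduction.

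\begin{lemma} \label{lem:key}
Assume $A \in \cA$, $q \in X$ and $b \in L(q)$. Then $d_q A \in \cSBP(G)$ and
$\varrho(d_q A) = \varrho(A) b^{-1}$.
\end{lemma}

\begin{proof}
Choose open sets $V, W \subseteq H$ with preimages $\intr A$ and
$\intr (G \setminus A)$, respectively. Since $A$ has SBP, $V \cup W$ is dense
in $H$. If $g \in d_q A$, then $g^{-1} A \in q$, so
$\iota(g) b \in \cl \iota[A]$ and hence $\iota(g) b \notin W$. Symmetrically,
if $g \notin d_q A$, then $\iota(g) b \notin V$. Thus $d_q A$ agrees with
$\iota^{-1}[V b^{-1}]$ on the dense open set $\iota^{-1}[(V \cup W) b^{-1}]$.
So $d_q A$ has SBP, and by Fact~\ref{fact:rho},
\[
\varrho(d_q A) = \intr \cl (V b^{-1}) = \varrho(A) b^{-1}. \qedhere
\]
\end{proof}

Since $bP = cP$ means that $\varrho(A) b^{-1} = \varrho(A) c^{-1}$ for all
$A \in \cA$, the lemma shows that for $p, q \in X$, $b \in L(p)$ and
$c \in L(q)$,
\begin{equation} \label{eq:key}
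bP = cP \iff (\forall A \in \cA) \; d_p A \approx d_q A.
\end{equation}
Each of the next two lemmas uses one direction of this equivalence.

\begin{lemma} \label{lem:factor}
The formula $\theta(q) = bP$, where $b \in L(q)$, defines a continuous
surjection $\theta : X \to H/P$. It satisfies $\theta(\hat{g}) = \iota(g) P$
and $\theta(gq) = \iota(g) \theta(q)$.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{eq:key} with $p = q$. The two equalities hold
because $\iota(g) \in L(\hat{g})$ and $L(gq) = \iota(g) L(q)$.

Let $O$ be an open neighbourhood of $\theta(q)$. Its preimage in $H$ is open
and contains $L(q)$, so by compactness it contains $\cl \iota[A]$ for some
$A \in q$. Then $\theta$ maps $[A]$ into $O$, which proves continuity. The
image of $\theta$ is compact and dense, so it is all of $H/P$.
\end{proof}

\begin{lemma} \label{lem:collapse}
Some $f_0 \in E(X)$ is constant on every fibre of $\theta$.
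\end{lemma}

\begin{proof}
The dense open subsets of $G$ have the finite intersection property, so they
all belong to some ultrafilter $v$ on $G$. Let
$f_0 = \lim_{g \to v} \pi_g \in E(X)$. For $A \in \cA$ and $q \in X$ we have
\[
A \in f_0(q) \iff d_q A \in v.
\]
If $\theta(p) = \theta(q)$, then by \eqref{eq:key} the sets $d_p A$ and $d_q A$
agree on a member of $v$, for every $A \in \cA$. Hence $f_0(p) = f_0(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $(g_i)$ is a net in $G$ such that $\pi_{g_i} \to f$ in $E(X)$ and
$\iota(g_i) \to h$ in $H$. By Lemma~\ref{lem:factor},
\begin{equation} \label{eq:cover}
\theta(f(q)) = h \, \theta(q) \qquad \text{for all } q \in X.
\end{equation}
Both $E(X)$ and $H$ are compact, so by passing to subnets we see that every
$f \in E(X)$ occurs in such a pair $(f, h)$, and so does every $h \in H$. As
$\theta$ is onto, \eqref{eq:cover} determines $hN$ from $f$. Therefore
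$\varphi(f) = hN$ defines a surjection $\varphi : E(X) \to H/N$, and it is a
homomorphism by \eqref{eq:cover}.

Take a minimal left ideal $I \subseteq E(X) f_0$ and an idempotent $u \in I$.
We check that $\varphi$ maps the group $uI$ bijectively onto $H/N$. The
idempotent $\varphi(u)$ is the identity of $H/N$. So for every $f \in E(X)$ the
element $ufu \in uI$ has the same image as $f$, which gives surjectivity.

Now assume $f \in uI$ and $\varphi(f)$ is the identity. Then $f(q)$ and $q$ lie
in the same fibre of $\theta$ for each $q \in X$. Since $u \in E(X) f_0$ is
constant on the fibres,
\[
f(q) = u(f(q)) = u(q).
\]
Thus $f = u$, which gives injectivity.
\end{proof}

\section{Three classes of groups}

The Ellis group has now been computed. It remains to match $H/N$ with the
groups named in \cite{Mal23}, which are defined through the $d$-closure. We
keep the notation of Section 3.

A $G$-algebra is \emph{$d$-closed} if it is closed under $d_q$ for each of its
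ultrafilters $q$, or equivalently for each ultrafilter $q$ on $G$. The least
$d$-closed $G$-algebra containing $\cA$ is denoted $\cA^d$. Let
\[
\cD(G) = \{ B \in \cSBP(G) : \varrho(B) n = \varrho(B) \text{ for all } n \in N \}.
\]
By \eqref{eq:rho} and the normality of $N$, this is a Boolean algebra closed
under left and right translation.

\begin{lemma} \label{lem:dcl}
We have $\cA^d \le \cD(G)$ and $\Per(\cA^d) = N$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key} holds for every $G$-subalgebra of $\cSBP(G)$. Applied to
$\cD(G)$ it shows, as $N$ is normal, that $\cD(G)$ is $d$-closed. Also
$\cA \le \cD(G)$. Hence $\cA^d \le \cD(G)$ and $N \subseteq \Per(\cA^d)$.

Conversely, let $h \in \Per(\cA^d)$ and $g \in G$. For $A \in \cA$ we have
$A g^{-1} = d_{\hat{g}} A \in \cA^d$, so
$\varrho(A) \iota(g)^{-1} h = \varrho(A) \iota(g)^{-1}$. Thus
$\iota(g)^{-1} h \, \iota(g) \in P$, that is, $h$ fixes the point $\iota(g) P$.
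These points are dense in $H/P$, so $h \in N$.
\end{proof}

\subsection{Groups with profinite topology}

Let $G$ be any group and $\cN$ the family of its normal subgroups of finite
index. The cosets of these subgroups form a basis of the \emph{profinite
topology} on $G$.

\begin{corollary}[{\cite[Theorem 4.6]{Mal23}}] \label{cor:pf}
Assume $G$ has the profinite topology and $\cA \le \cSBP(G)$. Then $S(\cA)$ has
Ellis group $\varprojlim_{F \in \cN \cap \cA^d} G/F$.
\end{corollary}

\begin{proof}
Let $\iota$ be the natural map to $H = \varprojlim_{F \in \cN} G/F$. It has
dense image and induces the profinite topology. The open normal subgroups of
$H$ are the kernels $K_F$ of the projections $H \to G/F$. We have
$\iota^{-1}[K_F] = F$, so $\varrho(F) = K_F$. We claim that for $F \in \cN$,
\[
F \in \cA^d \iff N \subseteq K_F.
\]
If $F \in \cA^d$, then $K_F N = K_F$ by Lemma~\ref{lem:dcl}. For the converse,
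apply Lemma~\ref{lem:factor} to $\cA^d$, whose group of periods is $N$. This
gives a continuous map $S(\cA^d) \to H/N$ sending $\hat{g}$ to $\iota(g) N$. If
$N \subseteq K_F$, the preimage of the clopen set $K_F/N$ is $[B]$ for some
$B \in \cA^d$. Evaluating at the points $\hat{g}$ gives $B = F$.

The natural continuous homomorphism
$H \to \varprojlim_{F \in \cN \cap \cA^d} G/F$ has dense image, so it is onto.
By the claim its kernel is the intersection of the open normal subgroups
containing $N$. This is $N$, because $N = \cl N = \bigcap_{F \in \cN} N K_F$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Compact groups}

The definitions of Section 2 also apply to the identity map $H \to H$ in place
of $\iota$. The resulting operation on $\cSBP(H)$ is
$\varrho_H(C) = \intr \cl C$. For any $H$-algebra $\cC \le \cSBP(H)$,
\begin{equation} \label{eq:per}
\Per(\cC) = \{ x \in H : (\forall C \in \cC) \,
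( x \in \varrho_H(C) \Leftrightarrow e \in \varrho_H(C) ) \}.
\end{equation}
Indeed, the condition on the right, taken for all translates $h^{-1} C$, says
that $hx \in \varrho_H(C) \Leftrightarrow h \in \varrho_H(C)$ for all $h \in H$.

\begin{corollary}[{\cite[Theorem 4.18]{Mal23}}] \label{cor:comp}
Assume $G$ is compact and $\cA \le \cSBP(G)$. Then $S(\cA)$ has Ellis group
$G/N_{\cA}$, where
\[
N_{\cA} = \{ x \in G : (\forall B \in \cA^d) \,
( x \in \intr \cl B \Leftrightarrow e \in \intr \cl B ) \}.
\]
\end{corollary}

\begin{proof}
Take $H = G$ in Theorem~\ref{thm:main}. By \eqref{eq:per} and
Lemma~\ref{lem:dcl}, $N_{\cA} = \Per(\cA^d) = N$.
\end{proof}

\subsection{Precompact groups}

A topological group is \emph{precompact} if it is a dense subgroup of a compact
group.

\begin{corollary}[{\cite[Theorem 4.29]{Mal23}}] \label{cor:pre}
Assume $G$ is a dense subgroup of a compact group $H$ and $\cA \le \cSBP(G)$.
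Let $\cC$ be the Boolean algebra generated by the two-sided $H$-translates of
the sets in $\cC_0 = \{ C \in \cSBP(H) : C \cap G \in \cA^d \}$. Then $S(\cA)$
has Ellis group $H/N_{\cA}$, where
\[
N_{\cA} = \{ x \in H : (\forall C \in \cC) \,
( x \in \intr \cl C \Leftrightarrow e \in \intr \cl C ) \}.
\]
\end{corollary}

\begin{proof}
Let $\iota$ be the inclusion. By Theorem~\ref{thm:main} and \eqref{eq:per} we
need only show that $\Per(\cC) = N$. For $C \in \cSBP(H)$ we have
$C \cap G \approx \varrho_H(C) \cap G$ in $G$, so
$\varrho(C \cap G) = \varrho_H(C)$.

Define $\cD(H)$ like $\cD(G)$, using $\varrho_H$ and the same $N$. It is a
Boolean algebra closed under two-sided translation, and it contains $\cC_0$ by
Lemma~\ref{lem:dcl}. Hence it contains $\cC$, so $N \subseteq \Per(\cC)$.

Conversely, given $B \in \cA^d$, choose open $V, W \subseteq H$ whose traces on
$G$ are the interiors in $G$ of $B$ and $G \setminus B$. The set $C = B \cup V$
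agrees with $V$ on the dense open set $V \cup W$, and $C \cap G = B$. So
$C \in \cC_0$ and $\varrho_H(C) = \varrho(B)$. It follows that
$\Per(\cC) \subseteq \Per(\cA^d) = N$.
\end{proof}

\appendix

\section{Strongly generic sets}

Let $G$ be any group. A set $A \subseteq G$ is \emph{strongly generic} if each
non-empty member of the $G$-algebra generated by $A$ has finitely many left
translates covering $G$. Identify $2^G$ with the power set of $G$ and make it a
$G$-flow by $g \odot B = B g^{-1}$. A flow is \emph{minimal} if all its orbits
are dense, and a point is \emph{almost periodic} if its orbit closure is
minimal.

In \cite{Mal23} the next result is obtained through two intermediate notions,
self-replication and local periodicity. They can be bypassed by combining two
standard observations, both of which also occur in Section 2 of the thesis.

\begin{proposition}[{\cite[Theorem 3.12]{Mal23}}]
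The almost periodic points of $2^G$ are exactly the strongly generic sets.
\end{proposition}

\begin{proof}
Let $\cA$ be the $G$-algebra generated by $A \subseteq G$. The map
$q \mapsto d_q A$ from $S(\cA)$ to $2^G$ is continuous and satisfies
$d_{gq} A = g \odot d_q A$. It is injective because the translates of $A$
generate $\cA$ as a Boolean algebra. It sends $\hat{e}$, whose orbit is dense,
to $A$. Hence $S(\cA)$ is isomorphic to the orbit closure of $A$.

Now $S(\cA)$ is minimal if and only if the translates of each non-empty $[B]$
cover it. By compactness this means that finitely many translates of each
non-empty $B \in \cA$ cover $G$.
\end{proof}

\end{document}
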